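\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\title{Minimal extra dimension for Fermi-Bose duality.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The least number of bosonic variables with which a real local action can reproduce a fermion determinant is found up to logarithms. For nearest neighbour operators with gap $\mu$ and a fixed number of components it is $\mu^{-1/2}$ per site, in every dimension $D\geq2$. An action of this size is constructed, and it is proven that no action, Gaussian or not, can be essentially smaller.
\end{abstract}

\section{Introduction}

Slavnov \cite{S1} wrote a two flavour lattice determinant as an integral over bosonic fields which live in one more dimension and have a local Hermitean action. His formula becomes exact when the extra dimension is infinitely long. The finite length corrections were made exponentially small in \cite{S2}. In the related method of L\"uscher \cite{L,Mo} the extra coordinate labels the roots of a polynomial. In both methods the number of layers grows at least as $1/\mu$, where $\mu$ is the gap of the fermion operator (see also \cite{BFG}). This number can be lowered by moving short loops into the gauge action \cite{F} or by domain decomposition \cite{CGS,GS}, but then the couplings extend over the size of the loops or domains. As far as I know, no published action of fixed range avoids the factor $1/\mu$. Nor was it known whether a long extra dimension is needed at all once non-Gaussian actions are allowed.

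Here I determine how long it must be. Take a periodic lattice with $V=R^D$ sites, $D\geq2$. Let $\cal Q$ be the set of Hermitean operators $Q$ on $n$-component fields which couple only coinciding or neighbouring sites and obey $\mu^2\leq Q^2\leq1$. Fix a real number of flavours $N_f\geq1$.

A {\it bosonization} of range $r\geq 1$ and accuracy $\varepsilon$ has at each site $x$ a variable $\sigma_x$ with $q_x$ values and a Borel weight $w_x\geq0$. The weight depends only on the $\sigma_y$ and $Q_{yz}$ with $y,z$ within distance $r$ of $x$ in each coordinate. One requires
\begin{equation}
e^{-\varepsilon}\leq |\det Q|^{-N_f}\sum_\sigma\prod_xw_x(\sigma,Q)\leq e^{\varepsilon}\qquad\mbox{for all }Q\in{\cal Q}. \label{def}
\end{equation}
Thus the action $-\sum_x\log w_x$ is real and local, and otherwise arbitrary. Its size is the mean number of bits per site,
$$N=V^{-1}\sum_x\log_2q_x,$$
and $N/n$ plays the role of the length of the extra dimension. Continuous fields are reduced to this setting in Section 3. Put
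\begin{equation}
\lambda=\min\left\{\frac1\mu,\ \sqrt{\frac n\mu},\ nR\right\},\qquad L=\log\frac{2nV}{\mu\varepsilon}. \label{lam}
\end{equation}
Let $\varepsilon\leq1/100$ and $R\geq8r$. The main result consists of two estimates. There is a bosonization of range one with
\begin{equation}
N\leq Cn\lambda L^2 . \label{up}
\end{equation}
Conversely, if $n\geq4$ and $\lambda\geq C$, every bosonization of range $r$ has
\begin{equation}
N\geq cn\lambda . \label{low}
\end{equation}
Throughout, $c$ and $C$ denote positive constants, not always the same, which depend only on $D,r,N_f$.

So at fixed $n$ the factor $1/\mu$ can be replaced by $\mu^{-1/2}$, and by no smaller power. For $n\geq1/\mu$ the known factor $1/\mu$ is optimal among all real local actions. If the gap is sent to zero on a fixed lattice, the extra dimension must be at least of the order of the physical ones.

The mechanism behind (\ref{low}) is isolated in Section 2, in a model with two unitary matrices. Section 3 contains the proofs of (\ref{up}) and (\ref{low}). In Section 4 lower bounds are derived for the QCD operator used in \cite{S1}.

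\section{Two matrix model}

A locally interacting system which is cut in two depends on the two halves through a sum of products, one for each value of the variables at the cut. Let us see how many products a fermion determinant needs. For $A,B\in U(s)$ put
\begin{equation}
K(A,B)=|\det(1-\rho AB)|^{2\alpha},\qquad \frac{400\alpha^2}{s}\leq1-\rho\leq\frac\beta s, \label{K}
\end{equation}
where $\alpha\geq1$ and $\beta$ are fixed. Suppose that nonnegative Borel functions $F_\xi,G_\xi$ satisfy, everywhere,
\begin{equation}
e^{-1/50}\leq\frac{\sum_{\xi=1}^JF_\xi(A_1,\ldots,A_T)\,G_\xi(B_1,\ldots,B_T)}{\prod_{i=1}^TK(A_i,B_i)}\leq e^{1/50}. \label{fac}
\end{equation}
We shall show that, for all $T\geq1$ and $s\geq s_0$,
\begin{equation}
\log J\geq c\,Ts^2 , \label{J}
\end{equation}
with $c$ and $s_0$ depending only on $\alpha,\beta$. Positivity is essential. For $\alpha=T=1$ the expansion in minors gives a complex representation with at most $16^s$ terms.

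The use of entropy to bound such sums goes back to Wyner \cite{W}; see also \cite{BP}. Fourier bounds for small subsets of unitary groups were developed in \cite{EKLM} and applied to communication problems in \cite{AGL}. Quadratic communication bounds for determinants over finite fields are known (see \cite{SS}), but they concern randomized protocols rather than positive sums. What is needed here in addition is an observable which detects Fermi statistics, and a Fourier bound special to antisymmetric tensors.

Put $k=[\theta s]$, where $\theta\leq1/(10\beta)$ is a small constant chosen below. Then $\rho^{-5k}\leq2$.

\medskip\noindent{\it The observable.}
We use the following facts about symmetric functions \cite{Mac}. They are polynomials in the power sums $p_j$. The scalar product in which the Schur functions are orthonormal is the Gaussian average over independent complex $p_j$ of mean zero and variance $j$. Under the substitution $p_j=\tr U^j$, $U\in U(s)$, the Schur functions with at most $s$ rows become irreducible characters and the others vanish. Hence
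$$\int g\,\overline{g'}\,dU=\langle\Pi g,\Pi g'\rangle,$$
where $\Pi$ projects on diagrams with at most $s$ rows.

The determinant is
$$f=\det(1-\rho U)^\alpha=\exp\Big\{-\alpha\sum_j\rho^jp_j/j\Big\}.$$
Multiplying the Gaussian measure by $|f|^2$ only shifts its mean. Therefore
\begin{equation}
\langle fg,fg'\rangle=\|f\|^2\langle\tilde g,\tilde g'\rangle, \label{shift}
\end{equation}
where the tilde denotes the substitution $p_j\to p_j-\alpha\rho^j$.

The squared norms of the homogeneous parts of $f$ are the Taylor coefficients of $(1-\rho^2z)^{-\alpha^2}$. With these weights the mean degree is $\alpha^2\rho^2/(1-\rho^2)\leq s/400$. A diagram with more than $s$ rows has degree larger than $s$, so
\begin{equation}
\|(1-\Pi)f\|\leq\|f\|/20 . \label{tail}
\end{equation}

Let $\chi_{ab}$ be the Schur function of the hook $(a+1,1^b)$, and put $\omega_{ab}=(-1)^b\rho^{-a-b-1}\chi_{ab}$. The generating function $\Omega=\sum_{a,b\geq0}\omega_{ab}x^ay^b$ obeys (\cite{Mac}, Ch.~I, \S3, Examples)
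$$1+(x-y)\,\Omega=\exp\sum_j\frac{p_j(x^j-y^j)}{j\rho^j}.$$
The shift multiplies the right hand side by $(1-x)^\alpha(1-y)^{-\alpha}$. It follows that
\begin{equation}
\frac{\tilde\Omega}{(1-x)^{\alpha+1}}=\frac1{1-x}\Big[\frac{\Omega}{(1-y)^\alpha}-\sum_{i,j\geq0}t_{i+j+1}x^iy^j\Big]. \label{gen}
\end{equation}
Here $t_i$ are the Taylor coefficients of $(1-x)^{-\alpha}$. They do not decrease, because $\alpha\geq1$. Take $b=4k-1$ and $\tau=t_{b+1}+\ldots+t_{b+k}$, and define
\begin{equation}
\Theta=-\frac1\tau\sum_{a=0}^{k-1}(t_0+\ldots+t_{k-1-a})\,\omega_{ab}. \label{Th}
\end{equation}
This is a combination of $k$ characters with $4k$ rows, with coefficients of modulus at most 2. The coefficient of $x^{k-1}y^b$ in (\ref{gen}) gives
$$\tilde\Theta=1-\frac1\tau\sum_{a=0}^{k-1}\sum_{b'=0}^{b}t_{b-b'}\,\omega_{ab'}.$$
The sum has $4k^2$ orthogonal terms, each of norm at most $2/k$ after division by $\tau$. So $\|\tilde\Theta\|^2\leq17$, and by (\ref{shift})
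$$\langle f\Theta,f\rangle=\|f\|^2,\qquad\|f\Theta\|^2\leq17\|f\|^2.$$
Let $E_0$ be the average over $A,B$ with the normalized weight $K\,dA\,dB$, and evaluate $\Theta$ at $U=AB$. Using (\ref{tail}) we obtain
\begin{equation}
E_0\Theta=\frac{\langle f\Theta,\Pi f\rangle}{\|\Pi f\|^2}\geq1-\frac{\sqrt{17}}{20}>\frac34,\qquad
E_0|\Theta|^2=\frac{\|\Pi f\Theta\|^2}{\|\Pi f\|^2}<18 . \label{sig}
\end{equation}

\medskip\noindent{\it Product weights do not see $\Theta$.}
Let $g,g'$ be functions on $U(s)$ with $L^1$ norm at most 1 and modulus at most $e^{k^2}$. We claim that
\begin{equation}
\Big|\int g(A)g'(B)\,\Theta(AB)\,dA\,dB\Big|<\frac14 . \label{prod}
\end{equation}

First we bound the moments of a combination of minors of order $j=4k$,
$$y(A)=\sum_{S,S'}Y_{SS'}\det A_{SS'},\qquad\sum|Y_{SS'}|^2=1 .$$
The method is the isoperimetric argument familiar for Gaussian polynomials \cite{AG}. The Laplace expansion gives
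$$y(A_0+\Delta)=\sum_{i=0}^j\ \sum_{|I|=|I'|=i}y_{II'}(A_0)\det\Delta_{II'} ,$$
where $y_{II'}(A_0)=\sum\pm Y_{SS'}\det(A_0)_{S\setminus I,S'\setminus I'}$, summed over $S\supset I$, $S'\supset I'$. Distinct minors of order $j-i$ are orthogonal on $U(s)$ and have squared norm $1/\binom s{j-i}$. Thus
$$\int\sum_{|I|=|I'|=i}|y_{II'}|^2dA_0=\binom ji^2\Big/\binom s{j-i}\leq\binom ji^2\Big(\frac js\Big)^{j-i}.$$
Let $\cal G$ be the set of $A_0$ where, for every $i$, the integrand is at most $2j+2$ times this bound. Its measure is at least $1/2$.

The sum of $|\det\Delta_{II'}|^2$ over minors of order $i$ is the $i$-th elementary symmetric function of $\Delta^\dagger\Delta$. With the Hilbert--Schmidt norm it is therefore at most
$$\frac{\|\Delta\|^{2i}}{i!}\leq\Big(\frac js\Big)^i\exp\frac{s\|\Delta\|^2}{j}.$$
Take for $A_0$ the point of $\cal G$ nearest to $A$, at distance $d(A)$. The Schwarz inequality gives
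\begin{equation}
|y(A)|\leq\sqrt{2j+2}\;2^j\Big(\frac js\Big)^{j/2}\exp\frac{s\,d(A)^2}{2j}. \label{pt}
\end{equation}

A function on $U(s)$ with Lipschitz constant 1 in this norm exceeds its mean by $t$ with probability at most $e^{-st^2/12}$ (\cite{MM}, Appendix). Applied to $-d$, this shows that the mean of $d$ is below $3/\sqrt s$. Applied to $d$, it then gives $\int e^{sd^2/48}dA\leq3$. So (\ref{pt}) bounds the moment of $|y|$ of order $j/24=k/6$. For $k\geq6$ H\"older's inequality yields
$$\Big|\int gy\,dA\Big|\leq\Big(e^{k^2}\int|y|^{k/6}dA\Big)^{6/k}\leq(C_1k/s)^{2k},$$
with an absolute constant $C_1$. As $Y$ is arbitrary, the same number bounds the Hilbert--Schmidt norm of $\int g\,\Lambda^jA\,dA$.

The representation with character $\chi_{ab}$ is contained in $\Lambda^j\otimes{\rm Sym}^a$. For $a<k$ the dimension of ${\rm Sym}^a$ is at most $(2es/k)^k$. Its matrix elements are bounded by 1 and can be absorbed in $g$, one at a time. Hence the Fourier coefficient of $g$ in this representation has Hilbert--Schmidt norm at most
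$$(2es/k)^k(C_1k/s)^{2k}=(C_2k/s)^k .$$
The same holds for $g'$. The integral of $gg'\chi_{ab}(AB)$ is the trace of the product of these two coefficients. So the left hand side of (\ref{prod}) is at most $2k(C_2k/s)^{2k}$. Choosing $\theta\leq1/(2C_2)$ we get (\ref{prod}).

\medskip\noindent{\it Counting the terms.}
Normalize the numerator of (\ref{fac}) to a probability distribution of $\xi$ and all $A_i,B_i$, and denote its average by $E$. The law of each pair $(A_i,B_i)$ is within a factor $e^{\pm1/25}$ of the law defining $E_0$. By (\ref{sig}),
\begin{equation}
{\rm Re}\,E\,\Theta(A_iB_i)>\tfrac12,\qquad E|\Theta(A_iB_i)|^2<25. \label{sig2}
\end{equation}

Given $\xi$, the families $(A_i)$ and $(B_i)$ are independent. Let $g_\xi,g'_\xi$ be their densities with respect to the Haar measure, and $g_{\xi i},g'_{\xi i}$ the marginal densities. Since $\int K\,dB$ does not depend on $A$, the unconditional density of $(A_i)$ is at most $e^{1/25}$. Thus $g_\xi\leq e^{1/25}/{\rm Prob}(\xi)$. Subadditivity of entropy gives
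$$\sum_iE\log g_{\xi i}(A_i)\leq E\log g_\xi\leq\log J+\tfrac1{25},$$
and similarly for $B$. Choose $i$ for which $E\log g_{\xi i}+E\log g'_{\xi i}$ is smallest. Call a configuration exceptional if $g_{\xi i}(A_i)$ or $g'_{\xi i}(B_i)$ exceeds $e^{k^2}$. As $u\log u\geq-1/e$, Markov's inequality bounds the probability $\gamma$ of this event by
$$\gamma\leq k^{-2}(2T^{-1}\log J+1).$$

For each $\xi$ the remaining configurations form a product set. By (\ref{prod}) they contribute less than $1/4$ to $E\Theta$. By (\ref{sig2}) the exceptional ones contribute at most $5\sqrt\gamma$, and the total exceeds $1/2$. Hence $\gamma>1/400$, that is, $2\log J>T(k^2/400-1)$. This establishes (\ref{J}).

\section{Finite lattice models}

\noindent{\it Continuous fields.}
Let $S$ be a real local action for $\cal N$ real variables $\phi$. Suppose that for some $\Lambda\geq2$, a fixed $\nu$ and all $Q$
\begin{equation}
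S\geq|\phi|^2/\Lambda-\Lambda,\qquad|S|+|\nabla S|\leq\Lambda(1+|\phi|)^\nu . \label{reg}
\end{equation}
Put $\Gamma=\Lambda{\cal N}/\varepsilon$, and let $C'$ denote constants depending on $\nu$. The unit ball alone contributes at least $\exp(-\Gamma^{C'})$ to $\int e^{-S}d\phi$. By the first inequality, the region outside a cube of side $\Gamma^{C'}$, with a larger $C'$, gives a fraction below $\varepsilon/4$. By the second, $S$ varies by less than $\varepsilon/4$ over a cell of side $\Gamma^{-C'}$ inside this cube. So the integral equals a Riemann sum up to a factor $e^{\pm\varepsilon}$. This sum is local and uses $O(\log\Gamma)$ bits per variable.

Our lower bounds therefore apply to the number of real fields in any action obeying (\ref{reg}), after division by $O(\log\Gamma)$ and with $1/200$ in place of $1/100$. Some restriction like (\ref{reg}) is unavoidable, since one real number can store any number of bits.

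\medskip\noindent{\it Construction of the action.}
We split off a heavy fermion, as in \cite{F,H}, and treat the rest by polynomial approximation. We use Bernstein's theorem (\cite{T}, Theorem 8.2). If a function is analytic and bounded by $b_0$ in the ellipse with foci $\pm1$ and sum of semiaxes $\varrho$, then it is approximated on $[-1,1]$ by a polynomial of degree $k$ with error at most $2b_0\varrho^{-k}/(\varrho-1)$.

Let $\mu\leq M\leq1$. The operator $u=Q^2/(Q^2+M^2)$ has spectrum in $[u_0,1]$, where $u_0=\mu^2/2M^2$. Apply the theorem to $u^{-N_f/4}$ in the ellipse with foci $u_0,1$ passing through $u_0/2$. There $\varrho\geq1+\sqrt{u_0}$. We get a real polynomial $P$ of degree $k\leq CML/\mu$ with error at most $\delta=\varepsilon/(100nV)$.

Write $P(u)={\rm const}\cdot(Q^2+M^2)^{-k}\prod_j(Q-z_j)$, with at most $2k$ roots $z_j$. Up to a constant and a factor $e^{\pm\varepsilon/4}$,
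\begin{equation}
|\det Q|^{N_f}\simeq\det(Q^2+M^2)^{F}\int\exp\Big\{-\sum_j\frac{|(Q-z_j)\phi_j|^2}{(1+|z_j|)^2}\Big\}\prod_jd\phi_j^*d\phi_j , \label{split}
\end{equation}
where $F=2k+N_f/2$.

On $[u_0,1]$ we have $1/2\leq P\leq2u_0^{-N_f/4}$, and Markov's polynomial inequality gives $|P^{(i)}|\leq(4k^2)^i\max P$. By Taylor's formula $P$ has no zeros within $e^{-CL}$ of this interval. Near the real axis $z^2/(z^2+M^2)$ has derivative $O(1/M)$, so each $z_j$ stays at distance at least $e^{-CL}$ from $\pm[\mu,1]$. The action in (\ref{split}) thus satisfies (\ref{reg}) with $\Lambda=e^{CL}$. It has range one and costs $O(nkL)$ bits per site.

It remains to make the heavy factor local. Round the entries of $Q$ to $O(L)$ binary digits, obtaining a Hermitean $Q'$ with $\|Q'\|\leq2$. By Weyl's inequality, $\log\det(Q^2+M^2)$ changes by at most $nV\|Q'-Q\|/M$, which we make smaller than $\varepsilon/(8F)$. Approximate $\log(v+M^2)$ on $0\leq v\leq4$, with error $\delta/F$, by a polynomial $g$ of degree $h\leq CL/M$. Up to a factor $e^{\pm\varepsilon/4}$,
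\begin{equation}
\det(Q^2+M^2)^F\simeq\prod_x\exp\{F\tr g(Q'^2)_{xx}\}. \label{heavy}
\end{equation}
The factor at $x$ involves $Q'$ only within distance $h$ of $x$.

Suppose $R\geq h$. Divide the lattice into boxes with sides between $h$ and $2h$, and mark one site in each. The factors (\ref{heavy}) belonging to a box depend on $O(n^2h^D)$ entries of $Q'$. Join the position of each entry to the marked site by a lattice path of length $O(h)$. On every site of the path put a new variable of $O(L)$ bits. A weight equal to 0 or 1 forces the first variable to equal the entry, and each subsequent one to equal its predecessor. Exactly one configuration of these variables survives. The product of the factors (\ref{heavy}) over the box is now a positive function of variables which all sit at the marked site.

There are at most $V/h^D$ boxes, so the new variables cost $O(n^2hL)$ bits per site on average. Altogether
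\begin{equation}
N\leq C\Big(\frac{nM}\mu+\frac{n^2}M\Big)L^2 . \label{cost}
\end{equation}
For $n\leq1/\mu$ we take $M=\sqrt{n\mu}$ and get $N\leq Cn(n/\mu)^{1/2}L^2$.

If $R<h$, or if $\lambda=nR$, we carry all of $Q'$ to a single site and give it the weight $|\det Q'|^{N_f}$. This costs $O(n^2RL)$ bits per site, which for $R<h$ is again within (\ref{cost}). If $\lambda=1/\mu$, we use $u=Q^2$ and $u_0=\mu^2/2$, with no heavy factor. This is the method of \cite{L,Mo}, and it gives $N\leq CnL^2/\mu$. The estimate (\ref{up}) follows.

\medskip\noindent{\it No smaller action exists.}
We build many copies of the model (\ref{K}) into one operator $Q\in\cal Q$. Define integers $n',d$ and $s=n'd$ by
$$n'=[n/4],\quad d=[\lambda/8n]\quad\mbox{if }\lambda\geq8n;\qquad n'=[\lambda/32],\quad d=1\quad\mbox{if }\lambda<8n .$$
In both cases (\ref{lam}) implies
\begin{equation}
s\geq\lambda/128,\qquad sd\leq1/\mu,\qquad4n'\leq n,\qquad4d+4r\leq R. \label{par}
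\end{equation}

Regard ${\mathbb C}^s$ as a column of $d$ sites along the second axis, with $n'$ components each. Any $A\in U(s)$ is a product of $2d$ unitary matrices, each of which couples only neighbouring sites of the column (cf.\ \cite{R}). Indeed, for $j<i$ one annihilates the block $(i,j)$ of $A$ at step $d-i+2j-1$ by a unitary transformation of the block rows $i-1,i$. Transformations made at the same step act on disjoint rows and preserve the earlier zeros. Fewer than $2d$ steps leave a block triangular unitary matrix, which is block diagonal. The factors can be taken to be Borel functions of $A$.

Put $\ell=4d+2r$ and introduce fields $\psi_t\in{\mathbb C}^s$, with $t$ defined modulo $2\ell$. For $1\leq t\leq\ell$, both $\psi_t$ and $\psi_{2\ell+1-t}$ live on the column $x_1=t$. Define
$$({\cal K}\psi)_t=\tfrac12(\psi_{t+1}-\kappa g_t\psi_t),\qquad Q=\begin{pmatrix}0&{\cal K}\\{\cal K}^\dagger&0\end{pmatrix}.$$
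Here $g_1,\ldots,g_{2d}$ are the factors of $A$, the matrices $g_{2d+2r+1},\ldots,g_\ell$ are the factors of $B$, and all other $g_t$ equal 1. We choose
$$\kappa^{2\ell}=\rho=1-\beta/s,\qquad\beta=400rN_f^2 .$$
This operator uses $4n'$ components per site and couples only coinciding or neighbouring sites. Its singular values lie between $(1-\kappa)/2$ and 1, and
$$\frac{1-\kappa}2\geq\frac\beta{4\ell s}\geq\frac\beta{24r\,ds}\geq\mu .$$
Moreover $|\det{\cal K}|={\rm const}\cdot|\det(1-\kappa^{2\ell}g_{2\ell}\cdots g_1)|$. Thus $|\det Q|^{N_f}={\rm const}\cdot K(A,B)$ with $\alpha=N_f$.

Fill the slab $1\leq x_1\leq\ell$ with
$$T=R^{D-2}[R/d]\,[n/4n']\geq\frac{nR^{D-1}}{16s}$$
disjoint copies, with independent matrices $A_i,B_i$. Put $Q=1$ on all unused components. The resulting operator belongs to $\cal Q$.

Now take any bosonization. The weights $w_x$ with $1-r\leq x_1\leq2d+r$ do not depend on the $B_i$, by (\ref{par}). The other weights do not depend on the $A_i$. The variables shared by the two groups lie on $4r$ hyperplanes. Denote them collectively by $\xi$ and sum over all the rest. Then (\ref{def}) takes the form (\ref{fac}).

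By translating the whole arrangement along the first axis, we can ensure that these hyperplanes carry no more than their average share of bits. So $\log_2J\leq4rR^{D-1}N$. Together with (\ref{J}) this gives $N\geq cns$, and (\ref{low}) follows from (\ref{par}).

\section{Lattice QCD}

The operators just used have hopping matrices which are not unitary. We now turn to the weight of \cite{S1}, namely $\det(\hat D+m)^2$, where $\hat D=\sum_\nu\gamma_\nu\nabla_\nu$ is the four dimensional naive Dirac operator. Here $\nabla_\nu$ is the symmetric covariant difference, and the links belong to $SU(N_c)$. A bosonization is defined as in (\ref{def}), with the links in place of the $Q_{yz}$ and with $\varepsilon\leq1/100$. Since $Q=\gamma_5(\hat D+m)/(4+m)$ has gap at least $m/(4+m)$, the construction above applies to it.

Two lower bounds hold. On the lattice $8r\times2\times2\times2$,
\begin{equation}
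N\geq cN_c/m\qquad\mbox{if }m\leq c,\quad N_c\geq C/m . \label{q1}
\end{equation}
On the lattice $R\times R\times2\times2$, with $R\geq C$ divisible by 8, and for every $N_c\geq2$,
\begin{equation}
N\geq cR\qquad\mbox{if }0<m\leq cR^{-8}. \label{q2}
\end{equation}
The first shows that a method valid for all lattices and all $N_c$ needs at least $1/m$ layers, up to logarithms. The second shows that even for $SU(3)$ a method valid for all lattices needs at least $cm^{-1/8}$ bits per site.

When all sides are even, spin diagonalization \cite{KS} gives $\det(\hat D+m)^2=\det(D_s+m)^8$, where $D_s$ is the staggered operator. In a direction of extent 2, trivial links give $\nabla_\nu=0$.

To obtain (\ref{q1}), take all transverse links trivial, so that the lattice falls into chains. Let $W$ be the covariant shift along a chain. Then
$$m+\nabla_1=\frac{(1+\kappa W)(1-\kappa W^\dagger)}{2\kappa},\qquad\frac{1-\kappa^2}{2\kappa}=m,\quad 0<\kappa<1 .$$
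Its determinant is proportional to $|\det(1-\rho\,{\cal P})|^2$, where $\cal P$ is the Polyakov loop and $\rho=\kappa^{8r}$. Let $s$ be the least integer with $s(1-\rho)\geq400\cdot16^2$; it is of order $1/m$. On one chain, give one link the value $\bigoplus_i(A_i\oplus\bar A_i)\oplus1$, with $T=[N_c/2s]$ pairs of blocks. Give the opposite link the same form with $B_i$, and leave all other links trivial. The weight is proportional to $\prod_iK(A_i,B_i)$ with $\alpha=16$. Cutting the lattice as before and using (\ref{J}), we get $N\geq cTs^2\geq cN_c/m$.

To obtain (\ref{q2}), use links ${\rm diag}(e^{i\varphi},e^{-i\varphi},1,\ldots,1)$. Let them be trivial in the fourth direction and on the half $x_4=1$. Up to a constant the weight is $|\det(H-im)|^{16}$, where $iH$ is the staggered operator of the first colour on the two planes $x_3=0,1$ at $x_4=0$.

Within each plane the hopping amplitudes of $H$ have modulus $1/2$ and arbitrary phases. The planes are joined at each point $x$ by two links, whose contributions add up to an arbitrary complex number $\Phi(x)$ of modulus at most 1. So we may take
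$$H=\begin{pmatrix}H_+&\Phi\\\Phi^*&H_-\end{pmatrix},\qquad H_\pm=\cos(k_1+\vartheta)-\cos(k_2\pm\vartheta),\qquad\vartheta=\frac\pi{2R},$$
where $H_\pm$ are written in momentum space. Writing each difference of cosines as a product of sines, one sees that the kernel of $H_\pm$ consists of all functions of $x_1\pm x_2$ modulo $R$. All other eigenvalues have modulus at least $4/R^2$. In the bases of normalized indicator functions, $\Phi$ acts between the two kernels as the $R\times R$ matrix
$$X_{uv}=\frac1R\sum_{x_1+x_2=u,\ x_1-x_2=v}\Phi(x).$$

Put $s=R/8$ and $\rho=1-400\cdot16^2/s$. For $1\leq i,j\leq s$ set
$$\Phi(i+j,i-j)=t(A^\dagger)_{ij},\qquad\Phi\big(i+j+\tfrac R2,\,i-j+\tfrac R2\big)=-t\rho B_{ij}.$$
Set $\Phi(u,0)=t$ for the residues $u\notin\{2,4,\ldots,2s\}$, and $\Phi=0$ elsewhere. Then
$$X=\frac tR\big((A^\dagger-\rho B)\oplus1\big).$$
So $|\det X|={\rm const}\cdot|\det(1-\rho AB)|$, and the singular values of $X$ are at least $t/R^2$.

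Take $t=c_1R^{-5}$ and $m\leq c_1^2R^{-8}$, with $c_1$ small. We evaluate $\det(H-im)$ by the Schur complement formula with respect to the kernels, using $|\log|\det(1+Z)||\leq2\|Z\|\dim Z$ for operator norm $\|Z\|\leq1/2$. The block orthogonal to the kernels has dimension below $2R^2$. The logarithm of the modulus of its determinant differs from a constant by at most $(t+m)R^4$, and its inverse has norm at most $R^2/2$. The Schur complement therefore differs from the block matrix with off-diagonal entries $X,X^\dagger$ by an operator of norm at most $m+t^2R^2$. Its dimension is $2R$, so
$$\big|\log|\det(H-im)|-2\log|\det X|-{\rm const}\big|\leq(t+m)R^4+4R^3\Big(\frac mt+tR^2\Big)=O(c_1).$$
For small $c_1$ the weight is thus proportional to $K(A,B)$, with $\alpha=16$, up to a factor $e^{\pm1/100}$.

The matrices $A$ and $B$ enter in two slabs at distance at least $R/4$ from each other. The cut again gives (\ref{fac}), now with $T=1$ and $\log_2J\leq16rRN$. By (\ref{J}), $N\geq cs^2/R\geq cR$, which is (\ref{q2}).

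\section{Discussion}

The infinite extra dimension of \cite{S1} can be replaced by one of mean length $\lambda L^2$, and its length cannot be reduced below a constant times $\lambda$. At fixed $n$ this improves the factor $1/\mu$ of \cite{S2,L,Mo} to $\mu^{-1/2}$ without enlarging the range of the action. The lower bound assumes no symmetry and no particular form of the weights. It follows from positivity and locality alone. It does not apply to nonlocal pseudofermion actions or to bosonizations with complex weights.

The action achieving (\ref{up}) is not Gaussian. Its variables are distributed unevenly over the lattice, and those at a marked site all interact with each other. Rounding breaks gauge invariance within the error $\varepsilon$; exact invariance is restored by averaging over a gauge transformation, treated as one more compact field. I make no claim about the efficiency of this action in Monte-Carlo simulations.

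For the class $\cal Q$ the only gap left between (\ref{up}) and (\ref{low}) is the factor $L^2$. For the naive Dirac operator with a fixed gauge group the exponent is only shown to lie between $1/8$ and $1/2$, and the lower bound uses lattices with two short sides. Its value on large symmetric lattices remains open.

\end{document}
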